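\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf Black hole--bubble chains and a regular interpolating solution\\ between AdS$_5$ black hole and AdS$_5$ soliton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Roy has shown that the throat of the anisotropic non-susy D3 brane interpolates between the AdS$_5$ black hole and the AdS$_5$ soliton, but only through solutions with naked singularities. We prove that there is an interpolation all of whose members are static and regular. The intermediate solutions are periodic chains of black holes and bubbles with a flat conformal boundary. As the period tends to zero they converge to the singular, translation invariant solutions. We determine exactly which singular solutions can be resolved by breaking one translation: the dilaton must be constant and the Kasner exponents of the three unbroken directions must be non-negative. In particular the `soft-wall' solution is excluded. We also find that every rectangular boundary torus has infinitely many static fillings without horizon, with negative mass and distinct topologies, and infinitely many static black hole fillings at each temperature.
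\end{abstract}

\section{Introduction}

Non-susy D3 branes of type IIB string theory carry more parameters than BPS branes, and the extra parameters can connect solutions which look unrelated. Roy \cite{Roy} obtained from them a family of asymptotically locally AdS$_5$ solutions containing the AdS$_5$ black hole, the AdS$_5$ soliton \cite{HM} and the `soft-wall' solution \cite{CR}. Related families appear in \cite{KP,CM}. Except at the black hole and the soliton, the geometry ends at a naked timelike singularity of Kasner type. Ren \cite{Ren} studied the fully anisotropic family with constant dilaton and asked whether its singularity can be resolved. For recent work on these singularities see \cite{RR}.

Other connections between the black hole and the soliton are known. One can rotate the Euclidean black hole in the plane of the time and space circles \cite{BEEFV}. The resulting metrics are locally the black hole itself, and they become complex in real time. Domain walls and localized plasma balls have been constructed numerically \cite{AMW,FT}. We know of no earlier proof that a family of regular static solutions joins the two, or that the singular solutions are limits of regular ones.

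In this paper we prove both statements. We give up translation invariance in one direction and replace the singularity by a periodic chain of horizons and bubbles. The boundary metric stays flat and no matter is added. The solutions are labelled by a small period $\ep$ and a point $p$ of a closed triangle. The vertices of the triangle are exactly the black hole and two solitons, so an edge is a regular interpolation. As $\ep\to0$ we recover singular solutions, and we show that no others can be reached with this much symmetry. The same family shows that the soliton is not the only static, horizonless filling of a flat torus. Its uniqueness was proved under additional hypotheses in \cite{GSW}.

Periodic chains without cosmological constant are due to Myers \cite{Myers} and to Korotkin and Nicolai \cite{KN}. The five dimensional ones which we use are generalized Weyl solutions \cite{ER} of the kind found in \cite{KWY,KRWY}, where their Kasner asymptotics is established. The closest work with a cosmological constant is that of Ozuch \cite{Oz}. He constructs compact four-manifolds with \emph{positive} Einstein metrics, which collapse to a singular Kottler geometry with these chains appearing at the curvature scale (see also \cite{LS}). Our method is different. We use the areal gauge familiar from cosmologies with two Killing vectors \cite{BCIM}, and solve the equations by a contraction argument which is uniform on the whole triangle.

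The plan is the following. Section 2 collects what we need about the singular solutions and the Weyl solutions. Section 3 contains the construction and the proof of regularity. In section 4 we describe the interpolation and decide which singular solutions are resolved. Section 5 treats a fixed boundary torus, and section 6 concludes.

\section{Non-susy D3 brane throat and periodic Weyl solution}

We set the AdS radius to one and write $x^0=it$. Any solution of
\be\label{eom}
R_{MN}=-4g_{MN}+\tfrac12\pa_M\phi\,\pa_N\phi,\qquad \nabla^2\phi=0
\ee
gives a type IIB background when we add a unit S$^5$ with its five-form flux. The translation invariant solutions of interest are
\be\label{kas}
ds^2=\frac{dz^2}{z^2f}+\sum_{\mu=0}^3G_\mu\,(dx^\mu)^2,\qquad G_\mu=\frac{f^{\kappa_\mu}}{z^2},\qquad e^{2\phi}=f^{\Delta},\qquad f=1-z^4,
\ee
with $\sum\kappa_\mu=1$ and $\sum\kappa_\mu^2+\frac12\Delta^2=1$. The family of \cite{Roy} is the case $\kappa_2=\kappa_3$, with $z_0=1$. The black hole has $\kappa_0=1$, the soliton has $\kappa_1=1$, and the `soft wall' has all $\kappa_\mu=\frac14$.

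From now on $i=0,1,2$, and dot products of three-component quantities are sums over $i$. Let $p_i\ge0$ with $\sum p_i=1$, and put
\be\label{pk}
\sigma=|p|^2,\qquad q_i=p_i-\tfrac13,\qquad \kappa_i=\frac{2p_i}{1+\sigma},\qquad \kappa_3=\frac{\sigma-1}{\sigma+1},\qquad \Delta=0 .
\ee
Then $\frac13\le\sigma\le1$ and $|q|^2=\sigma-\frac13\le\frac23$. The inverse relation is $p_i=\kappa_i/(1-\kappa_3)$. Hence \eqref{pk} gives all the solutions with $\Delta=0$ and $\kappa_0,\kappa_1,\kappa_2\ge0$, apart from the soliton with $\kappa_3=1$.

For small $\ep>0$ define
\be
x=\frac1\ep\int_z^1f^{-\sigma/(1+\sigma)}dz,\qquad y=\frac{x^3}{\ep}.
\ee
The $(z,x^3)$ part of the metric becomes $\ep^2G_3(dx^2+dy^2)$. The singularity is at $x=0$ and the boundary is at a finite value $x=X$. We write $\bar x=X-x$. A convenient multiple of $\sqrt{G_0G_1G_2}$, and its $x$-derivatives, are
\be\label{W}
W=\frac{(1+\sigma)f^{1/(1+\sigma)}}{4\ep z^3},\qquad W'=1+\tfrac34(1+\sigma)\frac{f}{z^4},\qquad W''=12\ep^2G_3W .
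\ee
The symbols $\lesssim$ and $\asymp$ will denote one-sided and two-sided bounds with constants independent of $p$ and $\ep$. We have $X\asymp1/\ep$, $z\asymp\ep\bar x$ and $f\asymp(\ep x)^{1+\sigma}\lesssim(\ep x)^{4/3}$. Therefore
\be\label{West}
W\asymp\frac{x}{z^3},\qquad h\equiv\frac W{W'}\asymp\min(x,\bar x),\qquad 1-\frac1{W'}\asymp f,\qquad \frac{W''}{W'}\asymp\frac{\ep(\ep x)^\sigma}{z}.
\ee
Near $x=0$, $f$ is an analytic function of $x^{1+\sigma}$.

We turn to the Weyl solution. Divide $0\le y\le1$ into consecutive intervals (rods) of lengths $p_0,p_1,p_2$. Let $\chi_i(y)$ be their indicator functions, extended to be even with period 2. All scalar functions below have this parity and period, and $\av{\cdot}$ is the mean in $y$. If $\chi_i=p_i+\sum_{n\geq1}c_{in}\cos n\pi y$, set
\be
u_i=p_i\log x+U_i,\qquad U_i=-\sum_{n\ge1}c_{in}K_0(n\pi x)\cos n\pi y ,
\ee
where $K_0$ is the Bessel function. Then $(xu_x)_x+xu_{yy}=0$ and $\sum U_i=0$. Equivalently,
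\be\label{ker}
\big(xu_{i,x},\,xu_{i,y}\big)=\frac12\int_{-\infty}^\infty\chi_i(y-s)\,\frac{(x^2,\;xs)}{(x^2+s^2)^{3/2}}\,ds .
\ee
Define $\psi$, vanishing at $x=\infty$, by the compatible equations
\be\label{psi}
\psi_x=x\big(|u_x|^2-|u_y|^2\big)-\frac\sigma x=2q\cdot U_x+x\big(|U_x|^2-|U_y|^2\big),\qquad \psi_y=2x\,u_x\cdot u_y .
\ee
The metric $\sum e^{2u_i}(dx^i)^2+x^{\sigma-1}e^\psi(dx^2+dy^2)$ is the Ricci-flat chain. The direction $x^i$ shrinks to zero on the rods of type $i$.

For $x\ge1$ the functions $U$, $\psi$ and their derivatives are $\lesssim e^{-2x}$. For $x\le2$ we have
\be\label{Uest}
|\nabla^jU|+|\nabla^j\psi|\lesssim x^{-j}\quad(j=1,2),\qquad x^\sigma e^\psi\lesssim x^{-1/6}.
\ee
The first bound follows from \eqref{ker} and \eqref{psi}. For the second, $\sum xu_{i,x}=1$ gives $|xu_x|^2\ge\frac13$. Also $\sum u_{i,y}=0$ and $\sum|xu_{i,y}|\le1$ give $|xu_y|^2\le\frac12$. So $\pa_x\log(x^\sigma e^\psi)\ge-1/(6x)$, which we integrate from $x=1$. These bounds remain valid when rods shrink to points.

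We also need the behaviour near a corner, where two different rods meet. Let $\varrho$ be the distance in the $(x,y)$ plane to the nearest corner. From \eqref{ker},
\be\label{L1}
|u_{i,y}|\le1/\varrho,\qquad \int_0^2|xu_x-\chi|\,dy\lesssim x .
\ee
At a corner $y_c$, with rod $i$ above it and rod $j$ below it, put
\be\label{chart}
x=r_ir_j,\qquad y-y_c=\tfrac12(r_j^2-r_i^2),\qquad r^2=r_i^2+r_j^2,
\ee
so that $dx^2+dy^2=r^2(dr_i^2+dr_j^2)$. The functions $\log r_i$ and $\log r_j$ are the potentials of two half-lines. Hence $u_i-\log r_i$, $u_j-\log r_j$ and the third potential are smooth near the two rods, away from the other corners. Inserting this in \eqref{psi}, we find for fixed $p$ that
\be\label{weylreg}
\nabla\log\big(r^2x^{\sigma-1}e^\psi\big)\ \text{is bounded},\qquad \psi-2u_i+(1+\sigma)\log x\ \text{is constant on rod }i .
\ee
The second statement holds because $\psi_y\to2u_{i,y}$ on the rod.

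\section{Regular asymptotically locally AdS$_5$ solution}

This section proves the following statement.

\emph{There is $\ep_0>0$ such that, for every $p$ in the closed triangle and every $0<\ep\le\ep_0$, there is a static solution $g_{p,\ep}$ of $R_{MN}=-4g_{MN}$ with these properties.}
\begin{itemize}
\item[(a)] \emph{It is invariant under translations of $x^0,x^1,x^2$ and periodic in $x^3$. When each $x^i$ with $p_i>0$ has a suitable period $L_i$, its Euclidean section is smooth and complete, with a smooth, flat conformal boundary.}
\item[(b)] \emph{Its coefficients depend continuously on $(p,\ep)$, locally uniformly in $0<z<1$. At the three vertices it equals \eqref{kas}.}
\item[(c)] \emph{As $\ep\to0$ it converges to \eqref{kas} with exponents \eqref{pk}. The relative error is $O(\ep^{1/2})$, uniformly on $0<z\le z_1$ for each $z_1<1$. The mean boundary stress tensor converges at the same rate.}
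\end{itemize}

\subsection{Field equations}

Let $v^*=q\log f/(1+\sigma)$, so that $v^*_x=q/W$. We take
\be\label{ans}
ds^2=\sum_{i}G_i\,e^{2(v_i-v_i^*)}(dx^i)^2+g_2,\qquad g_2=\ep^2G_3\,e^{K}\Big(\frac{dx^2}{a}+a\,dy^2\Big),
\ee
where $v_i,K,a$ depend on $(x,y)$ and $\sum v_i=0$. The coefficient of $(dx^i)^2$ is a constant times $W^{2/3}e^{2v_i}$. The Einstein equations along the Killing directions, and their trace-free part along $g_2$, are
\be\label{cov}
\nabla_{g_2}\cdot(W\nabla v)=0,\qquad \nabla^2_{g_2}W=12W,\qquad \big(\nabla_\gamma dW+W\,dv\cdot dv\big)^{\rm tf}=0,
\ee
with $\gamma=W^{2/3}g_2$. The background $v=v^*$, $K=0$, $a=1$ solves them. Using this fact, we can write them as
\begin{align}
&(Wav_x)_x+(Wa^{-1}v_y)_y=0,\label{e1}\\
&(W'a)_x=W''e^K,\label{e2}\\
&K_x=h\big(|v_x|^2-a^{-2}|v_y|^2-|q|^2/W^2\big),\label{e3}\\
&m_y=2h\,v_x\cdot v_y,\qquad\text{where } m=K-\log a.\label{e4}
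\end{align}
For a smooth solution of \eqref{cov}, ${\rm Ric}+4g=\Sigma\,g_2$ for some function $\Sigma$. The Bianchi identity gives $\Sigma\,dW=0$, so the remaining Einstein equation holds too. We will solve \eqref{e1}--\eqref{e3} first and then derive \eqref{e4}.

\subsection{A linear problem}

Put $d=\min(1,x,\bar x)$ and $\alpha=\frac23$. We write $F=O_*(\varpi)$ if $|F|+d^\alpha[F]\lesssim\varpi$ at every point. Here $[F]$ is the $C^\alpha$ seminorm on the disc of radius $d/2$ about the point. This implies $\|F(x,\cdot)\|_{C^\alpha}\lesssim\varpi\,d^{-\alpha}$ on each circle of constant $x$. Let $Y$ be the space of vector fields $F=(F^x,F^y)$, with $F^x$ even and $F^y$ odd in $y$, for which
\be
\|F\|_Y=\sup\,\omega^{-1}\big(|F|+d^\alpha[F]\big)<\infty,\qquad \omega=x^{-1/6}z^{3/2}.
\ee
We claim that for each $F\in Y$ there is a unique even $w$, with $\nabla w\in Y$ and $w(X,\cdot)=0$, such that
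\be\label{lin}
\nabla\cdot\big(W(\nabla w-F)\big)=0,\qquad \av{w_x-F^x}=0 .
\ee
Moreover $\|\nabla w\|_Y\lesssim\|F\|_Y$. We will write $\nabla w={\cal G}F$.

Equations \eqref{lin} say that $W(\nabla w-F)=(\Psi_y,-\Psi_x)$ for an odd periodic function $\Psi$. So they are equivalent to
\be\label{stream}
{\cal L}\Psi\equiv\nabla\cdot(W^{-1}\nabla\Psi)=\pa_xF^y-\pa_yF^x,\qquad \Psi=0\ \text{ at } y=0,1 .
\ee
We first find barriers. For $\tau=1$ or $\frac56$ let
\be
\Phi_\tau=x^{5/6}\Big(\frac X{\bar x}\Big)^{3/2}\Big(\frac{x}{M+x}\cdot\frac{\bar x}{M+\bar x}\Big)^\tau,\qquad Q=\frac{\Phi_\tau''-\Phi_\tau'/h}{\Phi_\tau}.
\ee
By \eqref{West}, $|Q|\le C/\min(x,\bar x)^2$ with $C$ independent of $M$. Fix $N$ with $C/N^2\le\frac12$, and let $M\to\infty$ and $\ep\to0$. On $x\le N$ we have $x/h\to1$, so $x^2Q\to\nu(\nu-2)$ uniformly, with $\nu=\frac56+\tau$. On $\bar x\le N$ we have $\bar x/h\to3$, so $\bar x^2Q\to\nu(\nu-2)$ uniformly, with $\nu=\frac32-\tau$. In each case $0<\nu<2$. We can therefore fix $M$ so that $Q-1\le-c/d^2$ everywhere, for all small $\ep$ and some $c>0$. On the strip $0\le y\le1$ this gives
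\be\label{bar}
{\cal L}\big(\Phi_\tau\cos(y-\tfrac12)\big)\le-\frac{c'\,\Phi_\tau}{Wd^2},\qquad c'>0,\qquad \Phi_1\asymp W\omega d .
\ee

Next split $F$ by a partition of unity on discs of radius $d/8$ with bounded overlap. Solve the differential equation in \eqref{stream} for each piece on the doubled disc, with zero boundary values. Cut off each solution outside the original disc, add the results and take the odd part. The Schauder estimates for equations in divergence form (\cite{GT}, section 8.11) show that the resulting $\Psi_1$ obeys $|\Psi_1|\lesssim W\omega d\,\|F\|_Y$. It solves \eqref{stream} up to an error $\lesssim(\omega/d)\|F\|_Y$, which comes from derivatives of the cutoffs.

We remove this error by solving Dirichlet problems on rectangles exhausting the strip. By \eqref{bar} with $\tau=1$ and the maximum principle, the corrections are $\lesssim\Phi_1\|F\|_Y$. A subsequence converges and gives a solution of \eqref{stream} with $|\Psi|\lesssim W\omega d\,\|F\|_Y$. The interior Schauder estimate then gives $\|\nabla w\|_Y\lesssim\|F\|_Y$. Since $\nabla w\to0$ at $x=X$, $w$ is constant there, and we set the constant to zero.

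For uniqueness let $F=0$ and $\nabla w\in Y$. Integrating the bound on $\nabla\Psi$ gives $\Psi=O(x^{11/6})$ at one end and $\Psi=O(\bar x^{-1/2})$ at the other. Thus $\Psi/\Phi_{5/6}\to0$ at both ends, and \eqref{bar} with $\tau=\frac56$ forces $\Psi=0$.

\subsection{Solution of the nonlinear equations}

Write $K=\psi+k$ and define
\be
\|k\|=\sup_x\|k(x,\cdot)\|_{C^\alpha}+\sup d\,|k_x| .
\ee
Take $\|k\|<\eta$, where $\eta$ is small and independent of $p$ and $\ep$. We will compute $a$ from \eqref{e2}, then $v$ from \eqref{e1}, and then a new $k$ from \eqref{e3}. It is useful to allow complex $k$, reading $|v_x|^2$ as $v_x\cdot v_x$ and likewise for $v_y$. Each step is then holomorphic in $k$.

We solve \eqref{e2} with $a=1$ at $x=0$. This gives $a=a_1+a_2$, where
\be\label{a}
a_1=1+\frac1{W'}\int_0^xW''(e^k-1)\,dx,\qquad a_2=\frac1{W'}\int_0^xW''e^k(e^\psi-1)\,dx .
\ee
By \eqref{West} and \eqref{Uest}, $\|a_1(x,\cdot)-1\|_{C^\alpha}\lesssim f\|k\|$ and $|a_2|\lesssim\ep^{4/3}\min(x,1)^{5/6}$. For $x\le2$ the $C^\alpha$ norm of $W''e^\psi$ on a circle is $\lesssim\ep^{4/3}x^{-1/6-\alpha}$, which is integrable in $x$. Using also $a_x=(W''/W')(e^K-a)$, we obtain
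\be\label{aest}
\begin{aligned}
&a-1=O_*(\ep^{4/3}x^{5/6}), &&|a_x|\lesssim\ep^{4/3}x^{-1/6} &&(x\le2),\\
&a-1=O_*\big(\ep^{4/3}+\eta(\ep x)^{4/3}\big),\quad &&a_x=O_*(W''/W')\quad &&(x\ge1).
\end{aligned}
\ee

Let $\zeta_0(x)$ be a cutoff falling from 1 to 0 on $[1,2]$, and let $\zeta_1(x)$ do the same on $[X/3,X/2]$. We look for $v$ in the form
\be\label{v}
v=\bar v(x)+\zeta_1U+w,\qquad \bar v'=\frac{q}{W\av a},\qquad \bar v(X)=0 .
\ee
Put ${\bf a}={\rm diag}(a,a^{-1})$, $b=a/\av a-1$ and $B=(1-\zeta_0)qb+\zeta_1xU_x$. Since $\av B=0$, the field $J=(q+B,\,-\int_0^yB_x\,dy)$ is periodic and divergence free. The components of $F=J/W-{\bf a}\nabla(\bar v+\zeta_1U)$ are
\be
\begin{aligned}
F^x&=-\frac{\zeta_0\,qb}{W}+\zeta_1\Big(\frac xW-a\Big)U_x-a\zeta_1'U,\\
F^y&=-\frac qW\int_0^y\big((1-\zeta_0)b\big)_x\,dy+\zeta_1\Big(\frac xW-\frac1a\Big)U_y-\zeta_1'\frac xW\int_0^yU_x\,dy .
\end{aligned}
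\ee
For $x\le2$ every term is $O_*(\ep^{4/3}x^{-1/6})$. For $x\ge2$ the terms containing $U$ are $O_*((\ep x)^{4/3}e^{-2x})$ and vanish beyond $X/2$. The remaining term is $O_*(W''/(WW'))=O_*(\ep^{4/3}x^{-2/3}z^2)$. Hence $\|F\|_Y\lesssim\ep^{4/3}$.

By \eqref{aest}, multiplication by $1-{\bf a}$ has small norm on $Y$. So a Neumann series gives the unique solution of
\be\label{w}
\nabla w={\cal G}\big(F+(1-{\bf a})\nabla w\big),\qquad \|\nabla w\|_Y\lesssim\ep^{4/3}.
\ee
With this $w$, the function $v$ solves \eqref{e1}, its components sum to zero, and
\be\label{flux}
\av{Wav_x}=q .
\ee

Since $|\nabla w|\lesssim\ep^{4/3}x^{-1/6}$, $w$ is of class $C^{5/6}$ up to $x=0$. Let $k_0(y)$ be the continuous function with $k_0(0)=0$ such that
\be\label{k0}
k_0(y)-2w_i(0,y)\ \text{ is constant on each rod of type } i .
\ee
It is even and periodic, and $\|k_0\|_{C^\alpha}\lesssim\ep^{4/3}$. Equation \eqref{e3} with this initial value reads $k=Tk$, where
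\be\label{T}
Tk=k_0+\int_0^xS\,dx,\qquad S=h\big(|v_x|^2-a^{-2}|v_y|^2-|q|^2/W^2\big)-\psi_x .
\ee

We insert \eqref{v} in $S$. For $x\le X/3$, the terms containing $U$ but not $w$ would cancel $\psi_x$ if $a$, $W'$ and $h/x$ were equal to one. Beyond $X/3$ they are exponentially small, as is $\psi_x$. By \eqref{aest} their total is $O_*(\ep^{4/3}x^{-1/6})$. The terms containing $w$ obey the same bound, because $h\nabla(\bar v+\zeta_1U)$ and $h\nabla w$ are $O_*(1)$. So does the effect of replacing $\av a$ by $\av{a_1}$ in the term which is left. Thus
\be\label{S}
S=\frac{|q|^2}{WW'}\big(\av{a_1}^{-2}-1\big)+O_*(\ep^{4/3}x^{-1/6}).
\ee
Let $T_0k$ be the integral of the first term and put $T_1=T-T_0$. On the ball $\|k\|<\eta$,
\be
\|T_1k\|\lesssim\ep^{4/3}\int_0^Xx^{-1/6}d^{-\alpha}dx\lesssim\ep^{4/3}X^{5/6}\asymp\ep^{1/2}.
\ee
Since $T_1$ is holomorphic, Cauchy's estimate bounds its derivative by $C\ep^{1/2}/\eta$ on $\|k\|\le\eta/2$.

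The function $T_0k$ does not depend on $y$, and it vanishes for $k=0$. By \eqref{a}, the derivative of $T_0$ has norm at most $(1+C\eta)\Theta+C\ep$, where the last term accounts for $d\,|\pa_xT_0k|$ and
\be
\Theta=2|q|^2\int_0^X\frac{W'-1}{WW'^2}\,dx=\frac32|q|^2\int_0^1\frac{s\,ds}{\big(s+\frac34(1+\sigma)(1-s)\big)^2}\le\frac34|q|^2\le\frac12 .
\ee
Here $s=z^4$, and we used $dx/W=-ds/((1+\sigma)f)$ and $\frac34(1+\sigma)\ge1$. Choosing first $\eta$ and then $\ep_0$, we make $T$ a contraction of the ball $\|k\|\le\eta/2$ for all $p$. Its unique fixed point is real and has $\|k\|\lesssim\ep^{1/2}$. From \eqref{a}, \eqref{v} and \eqref{w} we then get, for all $0<x<X$,
\be\label{close}
|K-\psi|+|a-1|+|v-v^*-\zeta_1U|\lesssim\ep^{1/2}.
\ee
Since $U$ and $\psi$ decay exponentially in $x$, this proves the first part of (c).

At a vertex $U=\psi=0$, and the fixed point is $k=0$ with $a=1$ and $w=0$. To prove continuity, take a sequence of parameters converging to $(p,\ep)$. By the uniform H\"older bounds, a subsequence of the pairs $(k,\nabla w)$ converges locally uniformly. The bounds on $\nabla w$, $S$ and the integrands in \eqref{a} allow us to pass to the limit in \eqref{a}, \eqref{w}, \eqref{k0} and \eqref{T}. By uniqueness the limit is the solution at $(p,\ep)$. This proves (b). It also shows that the values of $k$, $w$ and $\bar v-v^*$ at $x=0$ and $x=X$ are continuous in the parameters.

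\subsection{The remaining equation}

Equation \eqref{e4} is the vanishing of
\be
P=W'(aK_y-a_y)-2Wa\,v_x\cdot v_y .
\ee
So far $a$, $K$, their $x$-derivatives and $\nabla v$ are only known to be locally $C^\alpha$. This is enough, because multiplication $C^{\alpha'}\times C^{\alpha'-1}\to C^{\alpha'-1}$ is continuous for $\frac12<\alpha'<1$ (\cite{BCD}, section 2.8). Applying this on each circle with $\frac12<\alpha'<\alpha$, we see that $P$ is a distribution and that the Leibniz and chain rules hold.

For smooth $a$, multiplying \eqref{e1} by $v_y$ gives
\be\label{id}
2\,(Wa\,v_x\cdot v_y)_x=Wa\,\pa_y\big(|v_x|^2-a^{-2}|v_y|^2\big).
\ee
For our $a$, mollify it on a small disc and solve \eqref{e1} there with the boundary values of $v$. These solutions converge to $v$ locally in $C^{1,\alpha'}$, so \eqref{id} still holds. Its right side is $W'aK_{xy}$ by \eqref{e3}. By \eqref{e2}, the $x$-derivative of $W'(aK_y-a_y)$ is also $W'aK_{xy}$. Hence $P_x=0$.

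Now let $x\to0$. We have $Wav_x=q+xU_x+O(x^{5/6})$ and $v_y=u_y+w_y$, and the components of $v_y$ sum to zero. From \eqref{psi} and \eqref{L1},
\be
2Wa\,v_x\cdot v_y-W'a\,\psi_y-2\chi\cdot w_y\longrightarrow0\quad\text{in } L^1(dy).
\ee
By \eqref{k0}, $2\chi\cdot w_y\to k_0'$ as a distribution. Also $a\to1$ and $k\to k_0$ in $C^\alpha$, so $W'(ak_y-a_y)\to k_0'$. Thus $P\to0$, and \eqref{e4} holds everywhere. In particular $m$ is $C^1$ for $x>0$.

\subsection{Regularity in the interior}

In this subsection $p$ is not a vertex, and constants may depend on $p$ and $\ep$. Equation \eqref{e2} can be written as
\be\label{loga}
\log(W'a)=\int_0^x\frac{W''}{W'}\,e^m\,dx .
\ee
Near $x=0$ we have $W''e^m\le Cx/\varrho$ by \eqref{weylreg}. We also have $|m_y|\le C(\varrho^{-1}+x^{-1/6})$ by \eqref{e4} and \eqref{L1}. Differentiating \eqref{loga} gives
\be\label{ay}
|a_y|\le C\big(1+\big|\log|y-y_c|\big|\big)
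\ee
on any range $x\le x_1<X$, where $y_c$ is the nearest corner.

For $x>0$, therefore, $g_2$ has first derivatives in $L^s_{\rm loc}$ for every finite $s$. It has local isothermal coordinates with second derivatives in $L^s_{\rm loc}$. In these coordinates the first two equations of \eqref{cov} are elliptic equations for $v$ and $W$. Since $dW\ne0$, the third expresses the gradient of the conformal factor through $W$, its first two derivatives and $\nabla v$. Each pass through the three equations gains a derivative. So the metric is smooth in these coordinates, and it satisfies all the Einstein equations for $x>0$.

Every point with $x=0$ lies in a chart \eqref{chart}. With $l$ the third index, the metric there is
\be\label{cornerg}
e^{A}\Big(dr_i^2+dr_j^2+\frac{a^2-1}{r^2}\,dy^2\Big)+e^{A_i}r_i^2(dx^i)^2+e^{A_j}r_j^2(dx^j)^2+e^{A_l}(dx^l)^2,
\ee
where $e^A=\ep^2G_3e^mr^2$. The $(x,y)$-gradients of $A_i,A_j,A_l$ are $O(x^{-1/6})$ by \eqref{v} and \eqref{w}. The same holds for $A$. Indeed $(m-\psi)_x=O(x^{-1/6})$ by \eqref{aest} and \eqref{S}, while
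\be
(m-\psi)_y=2hv_x\cdot v_y-2xu_x\cdot u_y=O(x^{-1/6}),
\ee
and \eqref{weylreg} controls the rest. All four functions are thus continuous up to $x=0$.

By \eqref{weylreg} and \eqref{k0}, $A-A_i$ is constant along rod $i$. We give $x^i$ the period
\be\label{period}
L_i=2\pi\,e^{(A-A_i)/2}\big|_{{\rm rod}\ i}.
\ee
All rods of one type are related by reflections and translations of $y$, so one period serves for all of them. If $p_i=0$ the period is arbitrary.

Put $\theta_i=2\pi x^i/L_i$, and regard $(r_i,\theta_i)$ and $(r_j,\theta_j)$ as polar coordinates on ${\mathbb R}^4$. Then \eqref{cornerg} is $e^A$ times the flat metric, plus $e^{A_l}(dx^l)^2$, plus three terms
\be
E_i\,r_i^2d\theta_i^2+E_j\,r_j^2d\theta_j^2+e^A(a^2-1)\,r^{-2}dy^2 .
\ee
The function $E_i$ vanishes at $r_i=0$ and has gradient $O(x^{-1/6})$. Integrating in $r_i$ gives $E_i/r_i=O(x^{-1/6})$, and similarly for $E_j$. The tensor $r^{-2}dy^2$ is bounded with Cartesian derivatives $O(1/r)$, and $(a^2-1)/r$ is bounded. So the Cartesian first derivatives of the metric are $O(x^{-1/6}+|\nabla a|)$. By \eqref{aest} and \eqref{ay} they lie in $L^s$ for all $s<12$.

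Take $s=6$. The set $x=0$ has codimension two, so it can be removed by cutoffs whose gradients tend to zero in $L^{6/5}$. Since ${\rm Ric}$ has the form $\pa\Gamma+\Gamma\Gamma$ with $\Gamma\in L^6$, the Einstein equations hold across this set in the sense of distributions. A weak Einstein metric with first derivatives in $L^s$, $s$ larger than the dimension, is smooth and in fact analytic in harmonic coordinates (\cite{Taylor}, chapter 3, and \cite{DK}). Hence the Euclidean solution has no curvature singularity and no conical singularity. In real time it is static, and the rods of type 0 are non-degenerate horizons at the common temperature $1/L_0$.

\subsection{The conformal boundary}

At $x=X$ the function $K$ has a $C^\alpha$ limit, and $a=e^K$ there by \eqref{e2}. The change of coordinate $d\tilde y=a(X,y)\,dy$ divides both $a$ and $e^K$ by $a(X,y)$. It preserves $m$ and the form of \eqref{e1}--\eqref{e4}. After this change $v=K=0$ and $a=1$ at the boundary. The boundary metric is then $\sum(dx^\mu)^2$ with $x^3=\ep\tilde y$, and one period of the chain has length
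\be\label{ell}
\ell=\ep\oint d\tilde y=2\ep\big(1+O(\ep^{1/2})\big).
\ee

Define $\mu=W'(1-e^{-m})$. Equations \eqref{e2}--\eqref{e4} give
\be\label{mu}
\begin{gathered}
\mu_x=We^{-m}\big(|v_x|^2-a^{-2}|v_y|^2-|q|^2/W^2\big),\qquad \mu_y=2We^{-m}v_x\cdot v_y,\\
\log a=-\int_x^X\frac{W''}{W'}(e^m-1)\,dx ,
\end{gathered}
\ee
where the last formula uses the new coordinate. For fixed $\ep$, let $O_j(z^s)$ denote a bound $Cz^s$ on the scale invariant $C^{j,\alpha}$ norm on discs of radius $d/2$ near $z=0$.

We know that $\nabla v=O_0(z^{3/2})$. So $\nabla\mu=O_0(1)$, and $m$ and $\log a$ are $O_1(z^4)$. The Schauder estimate for \eqref{e1} now gives $v=O_2(z^{5/2})$. Using \eqref{mu} once more, $m$ and $\log a$ are $O_2(z^4)$. Thus $z^2g$ is $C^{2,1/2}$ up to $z=0$. This remains true in isothermal coordinates, in which $g$ is smooth for $z>0$.

A $C^2$ conformally compact Einstein metric with smooth boundary metric has a smooth Fefferman--Graham form if the obstruction tensor of the boundary vanishes (\cite{CDLS}, Theorem A and the remark after it). Our boundary is flat, so this applies and completes the proof of (a).

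By the reflection symmetries the Fefferman--Graham form is diagonal,
\be
ds^2=\hat z^{-2}\Big(d\hat z^2+\sum_\nu\big(1+t_\nu\hat z^4+\dots\big)(dx^\nu)^2\Big),\qquad \sum_\nu t_\nu=0 .
\ee
The Euclidean stress tensor is ${\rm diag}(t_\nu)/4\pi G_5$ \cite{HSS}. In these coordinates $|d\log W|^2=9+12t_3\hat z^4+\dots$. By \eqref{ans}, the same quantity is $e^{-m}$ times its background value $9+(3-12\kappa_3)z^4+\dots$. We compare the two, and we also evaluate the conserved flux \eqref{flux} at the boundary. The results are
\be
t_3=\tfrac14-\kappa_3-\frac{\mu(X)}{1+\sigma},\qquad \overline{t_i+\tfrac13t_3}=-\frac{4\ep\,q_i}{(1+\sigma)\ell},
\ee
where the bar is the mean over $x^3$. At $x=X/2$ we have $|\mu|\lesssim\ep^{1/2}$ by \eqref{close}. Beyond that point $|\mu_x|\lesssim\ep^{1/2}/W+|\nabla w|+W|\nabla w|^2$, whose integral is $\lesssim\ep^{1/2}$. With \eqref{ell} we conclude that
\be\label{stress}
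\overline{t_\nu}=\tfrac14-\kappa_\nu+O(\ep^{1/2}).
\ee
The leading term is the value for \eqref{kas}, so (c) is proved.

\section{Interpolation and the singular limit}

\subsection{Regular interpolation with constant dilaton}

Fix any $\ep\le\ep_0$ and follow the edge
\be
p=(1-s,\,s,\,0),\qquad 0\le s\le1 .
\ee
At $s=0$ the solution is the AdS$_5$ black hole and at $s=1$ it is the AdS$_5$ soliton. For $0<s<1$ each period contains one horizon and one bubble. The $x^1$ circle shrinks at both ends of a horizon rod, so each horizon is S$^2$ times the $x^2$ direction. By (a) and (b), this is a continuous family of regular static solutions joining the black hole to the soliton. With the S$^5$ included, it is a family of regular type IIB backgrounds.

The topology changes at the two end points, where the bubbles or the horizons shrink away. The continuity there is that of (b), and we do not claim a curvature bound which is uniform in $s$. The temperature and the period of $x^1$ vary along the family according to \eqref{period}.

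\subsection{Non-constant dilaton and negative exponents}

We say that \eqref{kas} is a limit of regular solutions if there is a sequence of smooth Euclidean solutions of \eqref{eom} of the following kind. Each consists of a region $0<z<z_n$, with $z_n\to1$, together with a compact remainder. The $x^\mu$ are periodic, with periods which may depend on $n$. The metric and the dilaton converge to \eqref{kas} locally uniformly.

Fix $z_1<z_2<1$. For large $n$, the part of the $n$-th solution inside $z=z_1$ is compact. The dilaton is harmonic, so its values at $z_2$ lie between its extreme values at $z_1$. In the limit $\phi(z_2)=\phi(z_1)$, and hence $\Delta=0$.

Suppose next that $\pa_\nu$ extends to a symmetry $\xi$ of every solution in the sequence. Then
\be
\tfrac12\nabla^2|\xi|^2=|\nabla\xi|^2-{\rm Ric}(\xi,\xi)=|\nabla\xi|^2+4|\xi|^2\ge0 .
\ee
The maximum principle gives $G_\nu(z_2)\le G_\nu(z_1)$ in the limit. Letting $z_2\to1$ we find $\kappa_\nu\ge0$. Combining this with (c), and recalling that the case $\kappa_3=1$ is already regular, we have shown the following.

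\emph{The solution \eqref{kas} is a limit of regular solutions invariant under translations of $x^0,x^1,x^2$ if and only if $\Delta=0$ and $\kappa_0,\kappa_1,\kappa_2\ge0$.}

Let us apply this to the family of \cite{Roy}. No member with varying dilaton, including the `soft wall', is a limit of regular solutions of \eqref{eom}, whatever their symmetry. For constant dilaton the parameters of \cite{Roy} lie on the ellipse $17\delta_1^2+96\delta_2^2-16\delta_1\delta_2=48$, with
\be
\kappa_0=\tfrac14-\tfrac7{16}\delta_1,\qquad \kappa_1=\tfrac14+\tfrac1{16}\delta_1+\delta_2,\qquad \kappa_2=\kappa_3=\tfrac14+\tfrac3{16}\delta_1-\tfrac12\delta_2 .
\ee
The arc $\kappa_1\le0\le\kappa_0$ runs from the black hole at $(\delta_1,\delta_2)=(-\frac{12}7,-\frac17)$ to $(\frac47,-\frac{13}{21})$. All of it is resolved by our chains, once we exchange the names of $x^1$ and $x^3$. The arc $\kappa_0<0$ has no static resolution. On the remaining arc $\kappa_0,\kappa_1>0$ and $\kappa_2=\kappa_3<0$, so a resolution would have to break two translations. This explains why the interpolation of subsection 4.1 does not keep the isotropy between $x^2$ and $x^3$ assumed in \cite{Roy}.

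\section{Chains and the uniqueness of AdS$_5$ soliton}

So far the periods have been an output of the construction. We now prescribe a rectangular boundary torus with sides $l_0,\dots,l_3$, where $l_0$ is the inverse temperature. Only their ratios matter.

Near $x=0$ we have $G_3\asymp(\ep x)^{\sigma-1}$ and $G_i\asymp(\ep x)^{2p_i}$. We evaluate \eqref{period} at the middle of a rod and use \eqref{close}. The constant in \eqref{weylreg} depends only on $p$, and by \eqref{ker} and \eqref{psi} it is bounded and continuous for $p_i\ge\frac14$. Hence, in this range, $L_i$ is continuous in $(p,\ep)$ and
\be\label{Lasy}
\log L_i=\big(\tfrac12(1+\sigma)-p_i\big)\log\ep+O(1).
\ee
Take an edge $p_i=s$, $p_j=1-s$ with $\frac14\le s\le\frac34$, and put $\lambda=\log(1/\ep)$. A chain with $n$ periods fits the torus if $L_i:L_j:n\ell=l_i:l_j:l_3$. This is the vanishing of the two continuous functions
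\be
\begin{aligned}
\log\frac{L_i\,l_j}{L_j\,l_i}&=(2s-1)\lambda+O(1),\\
\log\frac{L_iL_j\,l_3^2}{n^2\ell^2\,l_il_j}&=\big(2-s^2-(1-s)^2\big)\lambda-2\log n+O(1).
\end{aligned}
\ee
Consider the rectangle $\frac14\le s\le\frac34$, $\log n\le\lambda\le2\log n$, with $n$ large. The first function is negative at $s=\frac14$ and positive at $s=\frac34$. In the second, the coefficient of $\lambda$ lies between $\frac{11}8$ and $\frac32$. So it is negative at $\lambda=\log n$ and positive at $\lambda=2\log n$. By the Poincar\'e--Miranda theorem the two functions have a common zero. The period of the third Killing direction is free, and we choose it to fit the torus.

With $(i,j)=(0,1)$ we obtain, \emph{for every rectangular spatial torus, every temperature and every large $n$, a regular static solution with $n$ horizons of topology ${\rm S}^2\times{\rm S}^1$.}

With $(i,j)=(1,2)$ we obtain, \emph{for every rectangular spatial torus and every large $n$, a regular static solution with no horizon and $2n$ spherical bubbles.} Here $\kappa_0=0$, so the mean energy density $-\overline{t_0}/4\pi G_5$ is negative by \eqref{stress}. The $(x^1,x^2)$ torus acts on a time slice with $2n$ fixed points, so the slice has Euler characteristic $2n$. These solutions therefore differ in topology from each other and from the AdS$_5$ soliton, whose slice has Euler characteristic zero.

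The uniqueness theorem of \cite{GSW} assumes, besides negative mass and a flat toroidal boundary, a convexity condition at infinity and a restriction on the topology. Our solutions show that these two assumptions cannot both be dropped. There is no conflict with the conjecture that the soliton has the least energy \cite{HM}. By \eqref{Lasy}, $L_1\to0$ as $n\to\infty$. The soliton with the same boundary then has energy density of order $-L_1^{-4}$, far below ours.

\section{Conclusion}

We have proved that the AdS$_5$ black hole and the AdS$_5$ soliton are joined by regular static solutions of five dimensional gravity, and hence of type IIB supergravity. Naked singularities, which occur throughout the interpolation of \cite{Roy}, are thus avoided once a single translation is broken. The singular solutions with constant dilaton and $\kappa_0,\kappa_1,\kappa_2\ge0$ are smeared chains of horizons and bubbles. Their exponents record, through \eqref{pk}, the fraction of the chain occupied by each kind of rod. This answers the question of \cite{Ren} for these exponents. When $\kappa_0>0$ they are limits of regular black holes, in the spirit of the criterion of \cite{Gubser}, although the black holes are not translation invariant.

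Our solutions are obtained by a convergent iteration and not in closed form, and the proof requires a small period. We have not studied their stability. We leave open whether doubly periodic solutions resolve the singularities with two negative spatial exponents. Our obstruction for the `soft wall' concerns the system \eqref{eom}, and it does not exclude a resolution which uses the other ten dimensional fields.

\end{document}
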